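\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Quadratic unipotent characters and classes]
{Quadratic unipotent characters and classes:\\
a counting proof of Srinivasan's bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srinivasan matched the quadratic unipotent characters of the groups
$GL(n,q)$ or $U(n,q)$, $n\ge0$, with those of the groups $Sp(2m,q)$,
$m\ge0$, for $q$ odd. Her proof rests on the classification of the latter
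characters by Lusztig and Waldspurger. We give a short proof which does not
use this classification. It is replaced by the fact that $Sp(2m,q)$ has as
many irreducible characters as conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\bG^F$ be a finite reductive group over a field of odd order $q$.
Deligne--Lusztig theory attaches to each irreducible character of $G$ a
semisimple class $(s)$ of the dual group, and the character is called
quadratic unipotent when $s^2=1$. For $GL(n,q)$ and $U(n,q)$ the centralizer
of such an $s$ is a Levi subgroup, so these characters are obtained at once
from unipotent ones. For $Sp(2m,q)$ the centralizer lies in no proper Levi
subgroup, and there is no such reduction.

Nevertheless, the main theorem of Srinivasan's paper \cite[Theorem 2.1]{S}
gives a bijection between the quadratic unipotent characters of the two
families of groups, all ranks being taken together. The difficult step is
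the parametrization on the symplectic side \cite[Lemma 2.2]{S}. It is taken
from Lusztig \cite{L1} and Waldspurger \cite{W1}, and depends on the Jordan
decomposition of characters at isolated elements with disconnected
centralizer and on the classification of the unipotent characters of
orthogonal groups. The later accounts of this parametrization by Pan
\cite{P} and by Li, Shan and Zhang \cite{LSZ} also start from Lusztig's
classification.

In this paper we prove the theorem without these results. No symbols, no
characters of orthogonal groups and no parameters of Hecke algebras occur.
We count the characters and the conjugacy classes of $Sp(2m,q)$ side by
side. The eigenvalues different from $\pm1$ contribute the same factor to
the two generating functions, and we cancel it without computing it. Hence
there are as many quadratic unipotent characters as classes with all
eigenvalues $\pm1$. A second cancellation shows that the cuspidal ones are
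counted by pairs of triangular numbers, one for each of the eigenvalues $1$
and $-1$. Pairs of $2$-cores, which govern $GL(n,q)$ and $U(n,q)$, are
counted in the same way, and the theorem follows.

The idea of finding cuspidal characters from the number of classes is
Lusztig's \cite{L1}. There it is one part of an induction which also
establishes the Jordan decomposition and treats the classical types
together. Our point is that, if all the series with $s^2=1$ are kept
together, the count closes up within the symplectic groups and the rest of
that induction is not needed. The enumerations in Section 3 also follow from
\cite{L1} and \cite{W1}, and we claim no novelty for their statements. The
two combinatorial bijections we use are the classical one for cores and
quotients \cite[2.7]{JK} and one due to Waldspurger \cite[p.~362]{W2}. Both
are used in \cite{S}, and we include their proofs.

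In Section 2 we parameterize the quadratic unipotent characters, leaving the
cuspidal ones of the symplectic groups unknown. These are counted in
Section 3. The bijection is Theorem \ref{main} in Section 4. The further
results of \cite{S}, on blocks and perfect isometries, are not treated here.

Notation: $q$ is odd throughout. We write $G_n$ for $GL(n,q)$ or for
$U(n,q)$, the choice being the same for all $n$, and $H_m$ for $Sp(2m,q)$.
The groups $G_0$ and $H_0$ are trivial, and $0\in\mathbb N$. We let $p(n)$
be the number of partitions of $n$, and put
\[
P(t)=\sum_{n\ge0}p(n)t^n=\prod_{i\ge1}\frac1{1-t^i},\qquad
T(t)=\sum_{k\ge0}t^{k(k+1)/2}.
\]
The irreducible characters of $W_N=(\mathbb Z/2)\wr S_N$ are identified with
the pairs of partitions of total size $N$, so that
$\sum_N|\Irr(W_N)|\,t^N=P(t)^2$.

\section{Quadratic unipotent characters}

Bold letters denote connected reductive groups over $\overline{\mathbb F}_q$
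with a Frobenius map $F$, and the same letters in italics denote the groups
of $F$-fixed points. The set $\Irr(G)$ is the disjoint union of the
geometric Lusztig series $\cE(G,(s))$, one for each $F$-stable semisimple
class $(s)$ of the dual group $\bG^*$. This partition is compatible with
direct products, and by Lang's theorem we may always take $s\in G^*$
\cite[Chapter 13]{DM}.

\begin{definition}
The quadratic unipotent characters of $G$ are the members of the series
$\cE(G,(s))$ with $s^2=1$.
\end{definition}

A geometric series is the union of the rational series belonging to the
rational classes in $(s)$, so this agrees with the definition in \cite{S}.
We use the following standard facts about characters.

\begin{enumerate}
\item[(A)] (\cite[13.25, 13.30]{DM}, \cite[15.7]{CE}.) Let $\bL$ and $\bL^*$
be $F$-stable Levi subgroups of $\bG$ and $\bG^*$ in duality, and let
$s\in L^*$ be semisimple. If $\lambda\in\cE(L,(s))$, all constituents of
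$R_L^G(\lambda)$ lie in $\cE(G,(s))$. If $C_{\bG^*}(s)\subseteq\bL^*$, then
$R_L^G$ is, up to sign, a bijection $\cE(L,(s))\to\cE(G,(s))$. If $s$ is
central in $\bL^*$, multiplication by the linear character of $L$ dual to
$s$ is a bijection from the set $\cE(L,(1))$ of unipotent characters to
$\cE(L,(s))$.

\item[(B)] (\cite{LS}, \cite[15.4]{DM}.) The unipotent characters $\chi_\mu$
of $GL(n,q)$, and those of $U(n,q)$, are indexed by the partitions $\mu$ of
$n$. For $GL(n,q)$ they all occur in the permutation character on the cosets
of a Borel subgroup.

\item[(C)] (\cite{HL}, \cite[Chapters 9, 10]{C}.) A cuspidal pair
$(\bL,\lambda)$ consists of an $F$-stable Levi complement of an $F$-stable
parabolic subgroup and a cuspidal $\lambda\in\Irr(L)$. Its Harish-Chandra
series is the set of constituents of $R_L^G(\lambda)$. These series, one for
each $G$-class of cuspidal pairs, partition $\Irr(G)$. If $\lambda$ extends
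to its stabilizer $I$ in $N_G(\bL)$, the endomorphism algebra of
$R_L^G(\lambda)$ is isomorphic to the group algebra of $I/L$, and so the
series is parameterized by $\Irr(I/L)$.
\end{enumerate}

\begin{lemma}\label{linear}
The quadratic unipotent characters of $G_n$ correspond bijectively to the
$4$-tuples $(m_1,m_2,\rho_1,\rho_2)$ with $m_i\in\mathbb N$,
$\rho_i\in\Irr(W_{N_i})$ and
\[
m_1(m_1+1)/2+m_2(m_2+1)/2+2N_1+2N_2=n.
\]
\end{lemma}

\begin{proof}
A class $(s)$ with $s^2=1$ is given by the multiplicities $n_1,n_2$ of the
eigenvalues $1,-1$. The centralizer of $s$ is a Levi subgroup, dual to one
with $L=G_{n_1}\times G_{n_2}$. By (A) and (B) the quadratic unipotent
characters are, without repetition, the
\begin{equation}\label{typeA}
\pm R_L^{G_n}(\chi_{\mu_1}\times\eps\chi_{\mu_2}),\qquad
|\mu_i|=n_i,\quad n_1+n_2=n,
\end{equation}
where $\eps$ is the quadratic character of the determinant.

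Now replace each $\mu_i$ by its $2$-core and $2$-quotient, as follows.
Represent a partition $\mu=(a_1\ge a_2\ge\cdots)$, padded with zeros, by
beads at the integers $a_j-j$. Removing a domino from $\mu$ amounts to
moving a bead from a position $x$ to a vacant position $x-2$. Make such
moves until none is possible. The result has no removable domino, so it is a
staircase $(k,k-1,\dots,1)$ with $k\ge0$. The numbers of moves made by the
even beads, read from the highest bead down, form a partition, and so do
those made by the odd beads. Conversely, the moves can be reversed starting
from any staircase and any two partitions. This gives a bijection
$\mu\mapsto(k,\rho)$, where $\rho\in\Irr(W_N)$ and $|\mu|=k(k+1)/2+2N$. We
take $(m_i,\rho_i)$ to be the image of $\mu_i$.
\end{proof}

In terms of generating functions, the bijection $\mu\mapsto(k,\rho)$ is
Gauss's identity
\begin{equation}\label{gauss}
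P(t)=T(t)P(t^2)^2.
\end{equation}

Let $\cC_r$ be the set of cuspidal quadratic unipotent characters of $H_r$.

\begin{lemma}\label{symplectic}
The quadratic unipotent characters of $H_m$ correspond bijectively to the
triples $(\chi,\rho_1,\rho_2)$ with $\chi\in\cC_r$,
$\rho_i\in\Irr(W_{N_i})$ and $r+N_1+N_2=m$.
\end{lemma}

\begin{proof}
Let $(\bL,\lambda)$ be a cuspidal pair, with
$L=GL(a_1,q)\times\dots\times GL(a_N,q)\times H_r$. By (A), its series
consists of quadratic unipotent characters if all the factors of $\lambda$
are quadratic unipotent, and contains none otherwise. Suppose we are in the
first case. For general linear groups the induction in \eqref{typeA} is
Harish-Chandra induction, so by (B) every quadratic unipotent character of
$GL(a,q)$ lies in the principal series. Thus all $a_j=1$, and the first $N$
factors of $\lambda$ are equal to $1$ or $\eps$.

We may therefore write $L=D^N\times H_r\subseteq SL(2,q)^N\times H_r$, with
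$D$ the diagonal subgroup of $SL(2,q)$. Then
$N_{H_m}(\bL)=(M\wr S_N)\times H_r$, with $M$ the monomial subgroup of
$SL(2,q)$. The group $M/D$ has order $2$ and acts on $D$ by inversion, so it
fixes $1$ and $\eps$. Hence the class of our pair has exactly one
representative of the form
\[
\lambda=1^{\times N_1}\times\eps^{\times N_2}\times\chi,\qquad\chi\in\cC_r,
\]
and its stabilizer is $I=(M\wr S_{N_1})\times(M\wr S_{N_2})\times H_r$. As
$M/D$ is cyclic, $\eps$ extends to a linear character $\tilde\eps$ of $M$.
Then $(x_1,\dots,x_{N_2};\sigma)\mapsto\prod_j\tilde\eps(x_j)$ extends
$\eps^{\times N_2}$ to $M\wr S_{N_2}$, and so $\lambda$ extends to $I$.
Since $I/L\cong W_{N_1}\times W_{N_2}$, the lemma follows from (C).
\end{proof}

Let $Q_m$ be the number of quadratic unipotent characters of $H_m$, and put
$Q(t)=\sum_mQ_mt^m$ and $C(t)=\sum_r|\cC_r|t^r$. The lemma gives
\begin{equation}\label{HC}
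Q(t)=C(t)P(t)^4.
\end{equation}

\section{Quadratic unipotent classes}

\begin{definition}
A conjugacy class of $H_m$ is quadratic unipotent if its elements have no
eigenvalues other than $1$ and $-1$.
\end{definition}

The last fact that we quote belongs to linear algebra.

\begin{enumerate}
\item[(D)] (\cite{Wa}, \cite[Chapter IV]{SS}.) The unipotent classes of
$GL(n,q)$, and those of $U(n,q)$, are indexed by their Jordan types, which
are the partitions of $n$. The Jordan types of the unipotent elements of
$H_k$ are the partitions of $2k$ in which every odd part has even
multiplicity. A type with $b$ distinct even parts belongs to exactly $2^b$
classes of $H_k$.
\end{enumerate}

Let $u_k$ be the number of unipotent classes of $H_k$, and let
$u(t)=\sum_ku_kt^k$. By (D), the parts equal to an odd number $i$ contribute
a factor $1+t^i+t^{2i}+\cdots$ to $u(t)$, and the parts equal to $2j$
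contribute $1+2t^j+2t^{2j}+\cdots$. Using \eqref{gauss} we get
\begin{equation}\label{unip}
u(t)=\prod_{i\ \mathrm{odd}}\frac1{1-t^i}\,\prod_{j\ge1}\frac{1+t^j}{1-t^j}
=\frac{P(t)}{P(t^2)}\cdot\frac{P(t)^2}{P(t^2)}=T(t)P(t)^2.
\end{equation}
(This identity is familiar from the generalized Springer correspondence for
symplectic groups \cite{L2}.)

\begin{theorem}\label{count}
The group $H_m$ has as many quadratic unipotent characters as quadratic
unipotent classes. That is, $Q(t)=u(t)^2$.
\end{theorem}

\begin{proof}
Let $\bH=Sp_{2m}$ and $\bH^*=SO_{2m+1}$. A semisimple element of either
group has eigenvalues $x_1^{\pm1},\dots,x_m^{\pm1}$, with one further
eigenvalue $1$ in the case of $\bH^*$. In both groups the semisimple classes
correspond bijectively to the multisets of $m$ unordered pairs
$\{x_i,x_i^{-1}\}$. Hence in both groups the $F$-stable semisimple classes
are indexed by the triples $(\omega,k_1,k_2)$ with $|\omega|+k_1+k_2=m$.
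Here $k_1$ and $k_2$ count the $x_i$ equal to $1$ and to $-1$, and $\omega$
is a multiset of pairs $\{x,x^{-1}\}$ with $x\ne\pm1$, stable under
$x\mapsto x^q$.

Let $s$ be an $F$-fixed element in such a class, in either group. Write the
natural module as $V'\perp V''$, where $V''=\ker(s^2-1)$. For $x\ne\pm1$ the
eigenspaces $V_x$ and $V_{x^{-1}}$ are totally isotropic and dual to each
other. So the centralizer $\bA$ of $s|_{V'}$ in the isometry group of $V'$
is a product of groups $GL(V_x)$, one for each distinct pair in $\omega$,
and its elements have determinant $1$ on $V'$. An orbit of $x\mapsto x^q$
consisting of $d$ pairs, each of multiplicity $a$, contributes a factor
$GL(a,q^d)$ or $U(a,q^d)$ to $A$. Let $w(\omega)$ be the product of the
numbers $p(a)$ over these orbits. By (D) and (B), $A$ has $w(\omega)$
unipotent classes and $w(\omega)$ unipotent characters. Put
\[
R(t)=\sum_\omega w(\omega)t^{|\omega|},
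\]
the sum being over the multisets $\omega$ of all sizes. There are finitely
many of each size, and $R(t)$ has constant term $1$.

\emph{Classes.} Let $s\in H_m$. Its centralizer
$\bA\times Sp_{2k_1}\times Sp_{2k_2}$ in $\bH$ is connected, so by Lang's
theorem the triple $(\omega,k_1,k_2)$ determines $s$ up to conjugacy in
$H_m$. The classes of $H_m$ with semisimple part conjugate to $s$ correspond
to the unipotent classes of $C_{H_m}(s)=A\times H_{k_1}\times H_{k_2}$, and
there are $w(\omega)u_{k_1}u_{k_2}$ of these. Thus the class numbers of the
groups $H_m$ have generating function $R(t)u(t)^2$. The quadratic unipotent
classes are those with $\omega$ empty, and are counted by $u(t)^2$.

\emph{Characters.} Let $s\in SO(2m+1,q)$ and $k=k_1+k_2$. The centralizer of
$s$ in $\bH^*$ lies in the $F$-stable Levi subgroup
$\bL^*=\bA\times SO(V'')$, whose dual has $L\cong A\times H_k$. Since
$s|_{V'}$ is central in $\bA$, (A) gives
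\[
|\cE(H_m,(s))|=|\cE(L,(s))|=w(\omega)\,|\cE(H_k,(s|_{V''}))|.
\]
Fix $\omega$, and hence $k$. As $(k_1,k_2)$ varies, $s|_{V''}$ runs once
through the classes of elements of $SO_{2k+1}$ with square $1$, so these
numbers add up to $w(\omega)Q_k$. Thus the numbers $|\Irr(H_m)|$ have
generating function $R(t)Q(t)$.

A finite group has as many irreducible characters as classes. Therefore
$R(t)Q(t)=R(t)u(t)^2$, and we may cancel $R(t)$.
\end{proof}

\begin{corollary}\label{cusp}
The number $|\cC_r|$ equals the number of pairs $(m_1,m_2)\in\mathbb N^2$
with $m_1(m_1+1)/2+m_2(m_2+1)/2=r$.
\end{corollary}

\begin{proof}
By \eqref{HC}, Theorem \ref{count} and \eqref{unip},
\[
C(t)P(t)^4=Q(t)=u(t)^2=T(t)^2P(t)^4.
\]
Hence $C(t)=T(t)^2$.
\end{proof}

\section{The correspondence between characters}

Corollary \ref{cusp} already matches the parameters of Lemma \ref{linear}
with those of Lemma \ref{symplectic}. To state the result as in \cite{S} we
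make Waldspurger's change of variables \cite[p.~362]{W2}.

\begin{lemma}\label{change}
The formulas
\[
m_1=\max(h_1+h_2,\,-h_1-h_2-1),\qquad m_2=\max(h_1-h_2,\,h_2-h_1-1)
\]
define a bijection $(h_1,h_2)\mapsto(m_1,m_2)$ from
$\mathbb N\times\mathbb Z$ to $\mathbb N^2$, and
\[
m_1(m_1+1)/2+m_2(m_2+1)/2=h_1(h_1+1)+h_2^2.
\]
\end{lemma}

\begin{proof}
With $x=2h_1+1$ and $y=2h_2$ the formulas read $2m_1+1=|x+y|$ and
$2m_2+1=|x-y|$. For given $(m_1,m_2)$ these equations have the four
solutions $(x,y)=\pm(a,b),\ \pm(b,a)$, where $a=m_1+m_2+1$ and $b=m_1-m_2$.
As $a$ and $b$ have opposite parity, exactly one solution has $x$ odd and
positive, and in it $y$ is even. So the map is bijective. The last assertion
is the identity $(x+y)^2+(x-y)^2=2x^2+2y^2$.
\end{proof}

\begin{theorem}[Srinivasan]\label{main}
{\rm(i)} For each $r\ge0$ the set $\cC_r$ can be indexed by the pairs
$(h_1,h_2)\in\mathbb N\times\mathbb Z$ with $h_1(h_1+1)+h_2^2=r$.

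{\rm(ii)} Take any such indexing, and write $(h_1,h_2,\rho_1,\rho_2)$ for
the character $(\chi,\rho_1,\rho_2)$ of Lemma \ref{symplectic} when $\chi$
has index $(h_1,h_2)$. Then
\[
(m_1,m_2,\rho_1,\rho_2)\longmapsto(h_1,h_2,\rho_1,\rho_2),
\]
with $(m_1,m_2)$ and $(h_1,h_2)$ related as in Lemma \ref{change}, is a
bijection from the quadratic unipotent characters of the groups $G_n$,
$n\ge0$, onto those of the groups $H_m$, $m\ge0$. If
$\rho_i\in\Irr(W_{N_i})$, the two characters belong to $G_n$ and $H_m$ with
\begin{align*}
n&=m_1(m_1+1)/2+m_2(m_2+1)/2+2N_1+2N_2,\\
m&=h_1(h_1+1)+h_2^2+N_1+N_2.
\end{align*}
\end{theorem}

\begin{proof}
Part (i) follows from Corollary \ref{cusp} and Lemma \ref{change}. Let $X$
be the disjoint union of the sets $\Irr(W_N)$, $N\ge0$. By Lemma
\ref{linear} the first set of characters in (ii) is parameterized by
$\mathbb N^2\times X^2$. By Lemma \ref{symplectic} and (i) the second is
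parameterized by $(\mathbb N\times\mathbb Z)\times X^2$. The map is the
inverse of the bijection of Lemma \ref{change} on the first factor and the
identity on $X^2$. The values of $n$ and $m$ are given by Lemmas
\ref{linear} and \ref{symplectic}.
\end{proof}

Extending the bijection linearly gives the isometry of Grothendieck groups
in \cite[Theorem 2.2]{S}.

{\bf Remark.} The $4$-tuples of \cite{S} are defined as here: by $2$-cores
and $2$-quotients for $G_n$, and by Harish-Chandra series for $H_m$. The
cuspidal characters are given there the particular indexing of Lusztig and
Waldspurger. Since (ii) holds for every indexing, it contains
\cite[Theorem 2.1]{S} with its original labels. That indexing has the
further property that $(h_1,h_2)$ lies in the series where $s$ has the
eigenvalue $-1$ with multiplicity $2h_2^2$. This is not part of the theorem,
and we have neither used nor reproved it.

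{\bf Example.} We have $u(t)=1+3t+7t^2+\cdots$, so $Sp(4,q)$ has
$7+3\cdot3+7=23$ quadratic unipotent classes, and hence $23$ quadratic
unipotent characters. Since $C(t)=1+2t+t^2+\cdots$ and
$P(t)^4=1+4t+14t^2+\cdots$, there are $14$ of them with $r=0$, $8$ with
$r=1$ and one with $r=2$. They correspond to characters of $G_4$, $G_3$ and
$G_2$ respectively, in agreement with the example in \cite[Section 2]{S}.

\begin{thebibliography}{LSZ}

\bibitem[CE]{CE} M.~Cabanes and M.~Enguehard, \emph{Representation theory of
finite reductive groups}, Cambridge University Press, 2004.

\bibitem[C]{C} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy
classes and complex characters}, Wiley, 1985.

\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Representations of finite
groups of Lie type}, first edition, Cambridge University Press, 1991.

\bibitem[HL]{HL} R.~B.~Howlett and G.~I.~Lehrer, Induced cuspidal
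representations and generalised Hecke rings, \emph{Invent. Math.} {\bf 58}
(1980), 37--64.

\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The representation theory of
the symmetric group}, Addison-Wesley, 1981.

\bibitem[LSZ]{LSZ} P.~Li, P.~Shan and J.~Zhang, Categorical action for
finite classical groups and its applications: characteristic 0,
arXiv:2311.15229.

\bibitem[L1]{L1} G.~Lusztig, Irreducible representations of finite classical
groups, \emph{Invent. Math.} {\bf 43} (1977), 125--175.

\bibitem[L2]{L2} G.~Lusztig, Intersection cohomology complexes on a
reductive group, \emph{Invent. Math.} {\bf 75} (1984), 205--272.

\bibitem[LS]{LS} G.~Lusztig and B.~Srinivasan, The characters of the finite
unitary groups, \emph{J. Algebra} {\bf 49} (1977), 167--171.

\bibitem[P]{P} S.-Y.~Pan, On the unicity and the ambiguity of Lusztig
parametrizations for finite classical groups, \emph{Taiwanese J. Math.}
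{\bf 28} (2024), 423--473.

\bibitem[SS]{SS} T.~A.~Springer and R.~Steinberg, Conjugacy classes, in
\emph{Seminar on algebraic groups and related finite groups}, Lecture Notes
in Math. 131, Springer, 1970, 167--266.

\bibitem[S]{S} B.~Srinivasan, Quadratic unipotent blocks in general linear,
unitary and symplectic groups, arXiv:1304.5465 (2013).

\bibitem[W1]{W1} J.-L.~Waldspurger, Une conjecture de Lusztig pour les
groupes classiques, \emph{M\'em. Soc. Math. Fr.} {\bf 96} (2004).

\bibitem[W2]{W2} J.-L.~Waldspurger, Le groupe $GL_n$ tordu, sur un corps
fini, \emph{Nagoya Math. J.} {\bf 182} (2006), 313--379.

\bibitem[Wa]{Wa} G.~E.~Wall, On the conjugacy classes in the unitary,
symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} {\bf 3}
(1963), 1--62.

\end{thebibliography}

\end{document}
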